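\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Explicit and optimal deterministic jumps for Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee and Diaconis showed that a Markov chain on $n$ states mixes in $O(\log n)$ steps when it is alternated with a typical bijection. They left open the problem of exhibiting such a bijection. For every chain in their setting, we construct one in deterministic polynomial time that is asymptotically the fastest possible: the new chain has a cutoff at $\log n/H$, where $H$ is the entropy of a step. We also give a closed-form jump that makes the Markov basis walk of any exponential family mix in logarithmic time, and we prove logarithmic mixing of nonlinear Fibonacci walks for every modulus.
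\end{abstract}

\maketitle

\section{Introduction}
The walk on $\zz_n$ that adds $0$, $1$ or $-1$ with equal probabilities needs order $n^2$ steps to mix. Suppose that $3\nmid n$, and triple the position before each step:
\[
X_{k+1}=3X_k+\epsilon_{k+1}\pmod n.
\]
Now $X_k$ is the reduction of a uniform point in an interval of $3^k$ integers, so $\log_3n+O(1)$ steps suffice. No other jump does better, since at most $3^k$ states can be reached in $k$ steps. This success is an accident of arithmetic. It says nothing about which jump to use when the probabilities are changed, or when the cycle is replaced by another graph.

Chatterjee and Diaconis \cite{cd} proved that, for quite general chains, almost every bijection of the state space reduces the mixing time to $O(\log n)$. They stressed that this produces no specific bijection, even in simple examples, and they singled out the walks used for testing exponential families as a place where one is wanted. This paper constructs a specific bijection for every chain that they consider, and one that cannot be improved asymptotically.

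The results are stated in Section \ref{results} and compared with earlier work in Section \ref{review}. Section \ref{sketch} outlines the arguments, and Sections \ref{pf1}--\ref{pf3} contain the proofs. Section \ref{fibo} treats a second order walk proposed in \cite{cd}. Section \ref{open} lists what remains open.

\section{Speedup by explicit functions}\label{results}
Let $S$ be a set of $n$ states and $P=(p_{xy})$ a transition matrix on $S$. The assumptions are those of \cite{cd}:
\begin{enumerate}
\item $P$ is irreducible and doubly stochastic.
\item $p_{xy}>0$ implies $p_{yx}>0$, and $p_{xx}>0$ for all $x$.
\item Every nonzero entry of $P$ is at least $\delta$.
\end{enumerate}
Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $\delta$, and $n\ge C$. For a bijection $f$ with permutation matrix $\Pi$, the chain $Q=\Pi P$ applies $f$ and then takes a step from $P$. With $u$ the uniform distribution, put
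\[
d_f(k):=\max_{x\in S}\|Q^k(x,\cdot)-u\|_{TV}.
\]
Let $\Gamma(A)$ be the set of states that $P$ can reach from $A$ in one step. The first theorem supplies explicit functions satisfying the expansion condition of \cite{cd}.

\begin{thm}\label{thm1}
There is a deterministic algorithm that, given the nonzero entries of $P$, finds in time $Cn$ a bijection $f$ such that
\[
|\Gamma\circ f\circ\Gamma(A)|\ge(1+c)|A|\quad\text{whenever }|A|\le n/2,
\]
and $d_f(k)\le\sqrt n\,e^{-ck}$ for all $k$.
\end{thm}

The constant $c$ here is poor. To describe the best that a jump can do, define
\[
h(x):=-\sum_yp_{xy}\log p_{xy},\qquad H:=\frac1n\sum_xh(x).
\]
The main result is the following.

\begin{thm}\label{thm2}
There is a deterministic algorithm that, given $P$, finds with at most $Cn^6$ arithmetic operations a bijection $f$ such that
\begin{align*}
d_f(k)&\le\frac{C}{\log n}&&\text{if }\ k\ge\frac{\log n}{H}+C(\log n)^{2/3}\log\log n,\\
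d_f(k)&\ge1-\frac{C}{\log\log n}&&\text{if }\ k\le\frac{\log n}{H}-(\log n)^{2/3}\log\log n.
\end{align*}
On the other hand, every bijection $g$ satisfies $d_g(k)\ge1-(kH+\log2)/\log n$ for all $k$.
\end{thm}

Thus the constructed chain has a cutoff, and it is mixed by time $(1+o(1))\log n/H$ from every starting state. No bijection brings the distance to $o(1)$ before time $(1-o(1))\log n/H$. The geometry of $P$ plays no role in the answer. (The arithmetic operations include comparisons, and the logarithms needed to evaluate $h$.)

These algorithms inspect the whole state space. For the walks that arise in statistics, the jump can be given by a formula. Let $\mathsf A$ be an integer matrix with $D$ columns for which all the fibers
\[
S=\{x\in\zz_{\ge0}^D:\mathsf Ax=\mathsf b\}
\]
are finite. Let $\mathcal M$ be a Markov basis, that is, a finite symmetric set of nonzero integer vectors in $\ker\mathsf A$ whose moves connect every fiber. The walk $P$ of Diaconis and Sturmfels \cite{ds} picks a uniform element of $\mathcal M\cup\{0\}$ and adds it if the result lies in $S$.

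\begin{thm}\label{thm3}
For every $\mathsf A$ and $\mathcal M$ there are $C,c>0$ with the following property. Every fiber $S$ has an explicit involution $f$, whose value at a point is computed with at most $C$ integer operations, such that $d_f(k)\le\sqrt{|S|}\,e^{-ck}$ for all $k$.
\end{thm}

The operations are those of arithmetic, with division with remainder and integer square roots. The constants do not depend on the data $\mathsf b$. For contingency tables of a fixed shape with margins of order $N$, the diffusive time $N^2$ is replaced by $O(\log N)$.

\section{Related previous work}\label{review}
For a \emph{uniformly random} bijection, Ben-Hamou and Peres \cite{bp} sharpened the theorem of \cite{cd} to a cutoff at $\log n/H$. The entropic time comes from the work of Bordenave, Caputo and Salez \cite{bcs} on random sparse chains. Theorem \ref{thm2} attains this time with no randomness in the choice of $f$. Sampling a bijection and testing it is not a deterministic procedure, and a search through the known almost $O(\log n)$-wise independent families of permutations takes more than polynomial time.

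The explicit jumps analyzed so far act on abelian groups and depend on their algebra. They include multiplication on $\zz_n$ \cite{cdg,ev}, hyperbolic automorphisms of $\zz_n^D$ \cite{dm}, and inversion modulo a prime, for which He, Pham and Xu \cite{hpx} obtained order $\log p$. He \cite{he} proved the bound $p^{1+\epsilon}$ for nonlinear rational bijections of bounded degree. We know of no earlier deterministic construction for general $P$.

Near-Ramanujan graphs can be built in deterministic polynomial time \cite{mop,ow}, and Ramanujan graphs have cutoff at the optimal time \cite{lp}. The constructions in \cite{mop,ow} build the whole graph by taking lifts. Here $P$ is prescribed and need not cover any smaller graph.

Windisch \cite{win} showed that walks with a fixed Markov basis mix slowly on large fibers. Stanley and Windisch \cite{sw} gave conditions under which the heat-bath walk, which resamples along a whole line, is an expander. Lemma \ref{global} below is an estimate of the same kind. Theorem \ref{thm3} achieves the effect of resampling by a deterministic move.

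Several tools are borrowed. Lemma \ref{wire} is a form of the replacement product \cite{rvw}. Adding edges one at a time while avoiding short cycles goes back to Erd\H os and Sachs \cite{es}, and the weights in Lemma \ref{greedy} are a pessimistic estimator \cite{rag}. The maximum used in Lemma \ref{potential} is a standard device for monotone maps \cite{gg}. The encoding in Lemma \ref{global} follows Jerrum and Sinclair \cite{js}.

\section{Proof sketch}\label{sketch}
If $Q^2$ barely contracts a function, then the function varies slowly along the edges of $P$, both before and after the jump. So a few nearby states can serve as a single vertex of higher degree, and $f$ can install an expander on these vertices. Doing this along a tour of $S$ gives Theorem \ref{thm1}. Doing it along lattice lines gives Theorem \ref{thm3}.

For Theorem \ref{thm2}, only a vanishing fraction of the values of $f$ is spent on an expander. The other values must achieve two things from \emph{every} starting state. First, the probability of the path taken must decay at rate $H$, although some states have much less entropy than others. We find a bounded function $\psi$ such that this follows from a lower bound on each value $\psi(f(y))$. Second, paths of probability somewhat above $1/n$ must rarely merge. Mergers are traced back to pairs of disjoint paths, and a greedy choice of the values keeps these rare. The greedy method runs out of choices near the end, so the last values are made hard to reach in advance. At time about $\log n/H$ the chain then has density at most a power of $\log n$, and the expander finishes the job.

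\section{Proof of Theorem \ref{thm1}}\label{pf1}
Join $x$ and $y$ when $p_{xy}>0$, and let $\dist$ be the graph distance. Degrees are at most $1/\delta$. Each row has at least two nonzero entries, so $p_{xy}\le1-\delta$ and $H\ge\delta$. For a real function $b$ on $S$ with mean $\bar b$, put
\[
\|b\|^2:=\sum_xb(x)^2,\qquad\me(b):=\sum_{x,y:\,p_{xy}>0}(b(x)-b(y))^2.
\]
Let $\|\cdot\|_0$ be the operator norm on functions of mean zero.

\begin{lmm}\label{contract}
Suppose that $\Lambda\ge1$ and $\|b-\bar b\|^2\le\Lambda(\me(b)+\me(b\circ f))$ for all $b$. Then $\|Q^2\|_0\le1-c/\Lambda$.
\end{lmm}
\begin{proof}
Since $P$ is doubly stochastic and $p_{xx}\ge\delta$, every $g$ satisfies
\[
\|g\|^2-\|Pg\|^2=\frac12\sum_{x,y,z}p_{xy}p_{xz}(g(y)-g(z))^2\ge\delta^2\me(g).
\]
Let $g$ have mean zero and norm one. Put $b=Pg$, $a=b\circ f$ and $\eta=1-\|Q^2g\|^2=1-\|Pa\|^2$. Then $\me(g)+\me(a)\le\eta/\delta^2$. Also $\|b-g\|^2\le\me(g)$, so $\me(b)\le C\me(g)$. Hence $1-\eta\le\|b\|^2\le C\Lambda\eta$, which gives $\eta\ge c/\Lambda$.
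\end{proof}

We use the Margulis--Gabber--Galil graph on $\zz_m^2$. It joins $(s,t)$ to $(s+2t,t)$, $(s+2t+1,t)$, $(s,t+2s)$ and $(s,t+2s+1)$. It is $8$-regular, and its nontrivial eigenvalues have modulus at most $5\sqrt2$ \cite[Theorem 8.2]{hlw}. Number its half-edges $1,\ldots,8m^2$, so that those at each vertex are consecutive. Let $\sigma$ exchange the two halves of each edge. It has no fixed point. Given $N\ge8m^2$, put
\begin{equation}\label{marked}
K:=\frac N{8m^2},\qquad j_i:=\lceil iK\rceil\quad(1\le i\le8m^2).
\end{equation}

\begin{lmm}\label{wire}
Let $a,b\in\mathbb R^N$ satisfy $a_{j_i}=b_{j_{\sigma(i)}}$ for all $i$. Then, with an absolute constant $C$,
\[
\sum_j(b_j-\bar b)^2\le CK^2\sum_{j<N}\bigl((a_{j+1}-a_j)^2+(b_{j+1}-b_j)^2\bigr).
\]
\end{lmm}
\begin{proof}
Cut $\{1,\ldots,N\}$ into intervals $J_v$, one for each vertex $v$, of length at most $9K$ and containing the eight positions $j_i$ of the half-edges at $v$. Let $e_v$ be the part of the sum on the right that comes from within $J_v$. Let $\alpha_v$ and $\beta_v$ be the last values of $a$ and $b$ on $J_v$. On $J_v$, both $(a_j-\alpha_v)^2$ and $(b_j-\beta_v)^2$ are at most $9Ke_v$. So a half-edge from $v$ to $w$ gives $(\alpha_v-\beta_w)^2\le18K(e_v+e_w)$. Summing over half-edges and using the eigenvalue bound,
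\[
(8-5\sqrt2)\sum_v(\beta_v-\bar\beta)^2\le\sum_{v\to w}(\alpha_v-\beta_w)^2\le CK\sum_ve_v.
\]
Finally, $\sum_j(b_j-\bar\beta)^2\le18K\sum_v\bigl(9Ke_v+(\beta_v-\bar\beta)^2\bigr)$.
\end{proof}

Now we place this structure in $S$. Take a spanning tree, and let $S=U\cup V$ be its proper two-coloring. Every row of $P$ gives mass at least $\delta$ to each of $U$ and $V$. Let $\Omega$ be a maximal subset of $V$ whose points are at distance at least $7$ from each other. Every state is within distance $7$ of $\Omega$, so $N:=|\Omega|\ge cn$. Moreover,
\begin{equation}\label{sparse}
\text{for each $x$, at most one $y\in\Omega$ has $p_{xy}>0$.}
\end{equation}

Joining the points of $\Omega$ at distance at most $15$ gives a connected graph. Search a spanning tree of this graph depth first, recording vertices of even depth on the first visit and those of odd depth on the last. Consecutive vertices of the resulting list are within tree distance $3$ \cite{sek}. So $\Omega=\{\omega_1,\ldots,\omega_N\}$ with $\dist(\omega_j,\omega_{j+1})\le45$. For each $\omega\in\Omega$, choose $\omega^*$ at distance exactly $2$ from $\omega$. These points are distinct, and $P$ cannot step from any of them into $\Omega$.

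\begin{lmm}\label{gap}
Let $1\le m\le\sqrt{N/8}$. Any bijection $f$ such that
\begin{equation}\label{arcs}
f(\omega_{j_i})=\omega^*_{j_{\sigma(i)}}\qquad(1\le i\le8m^2)
\end{equation}
satisfies $\|Q^2\|_0\le1-c/K^2$.
\end{lmm}
\begin{proof}
Degrees are bounded, so for each fixed $R$ the sum of $(g(x)-g(y))^2$ over pairs at distance at most $R$ is at most $C_R\me(g)$. Given $b$, apply Lemma \ref{wire} to $a_j=b(f(\omega_j))$ and $b_j=b(\omega_j^*)$. Every state is within distance $9$ of some $\omega_j^*$, so we obtain $\|b-\bar b\|^2\le CK^2(\me(b)+\me(b\circ f))$. Now use Lemma \ref{contract}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $m=\lfloor\sqrt{N/8}\rfloor$, so that $K<4$, and complete \eqref{arcs} to a bijection in any way. All of this takes linear time. By Lemma \ref{gap}, $\rho:=\|P\Pi P\|_0=\|Q^2\|_0\le1-c$. Hence $d_f(k)\le\frac12\sqrt n\,\rho^{\lfloor k/2\rfloor}$. If $|A|\le n/2$, the row vector $1_AP\Pi P$ has sum $|A|$, squared norm at most $|A|(1+\rho^2)/2$, and support $\Gamma\circ f\circ\Gamma(A)$. The expansion bound follows by the Cauchy--Schwarz inequality.
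\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{pf2}
Put $\ell:=\log n$. Let $Y_0,Y_1,\ldots$ be the $Q$-chain and let $X_k:=f(Y_k)$. It helps to use two copies of $S$, called \emph{entries} and \emph{exits}. Draw a $P$-arc of weight $p_{xy}$ from the entry $x$ to the exit $y$ whenever $p_{xy}>0$. Once the value $f(y)$ has been assigned, draw an arc of weight $1$ from the exit $y$ to the entry $f(y)$. The weight $\wt(w)$ of a directed path $w$ is the product of the weights of its arcs. The chain follows the path $X_0,Y_1,X_1,Y_2,\ldots$, and the weight of a path is its probability.

\subsection*{The values assigned in advance}
First impose \eqref{arcs} with $m=\lfloor(N/(8\ell^{1/3}))^{1/2}\rfloor$. However $f$ is completed, Lemma \ref{gap} gives
\begin{equation}\label{gap2}
\|Q^2\|_0\le1-c\ell^{-2/3}.
\end{equation}

Next put $t_0:=\lceil3\delta^{-1}\log\ell\rceil$ and $z:=\lfloor n/\ell^B\rfloor$, for a constant $B$. Let $Z_0$ be a set of $z$ unassigned exits in $\Omega$. These will be assigned last. For $i=1,\ldots,t_0$, let $E_i$ be the set of entries that have an arc to $Z_{i-1}$. Choose a set $Z_i$ of $|E_i|$ exits in $\Omega$ that have not been used before, and let $f$ map $Z_i$ onto $E_i$.

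By \eqref{sparse}, the $E_i$ are disjoint, and they contain no point $\omega^*$. Since $|Z_i|\le\delta^{-i}z$, we can fix $B=B(\delta)$ so that $\sum_i|Z_i|\le n/\ell$. There are then enough points in $\Omega$.

However $f$ is completed, $Y_k\in Z_0$ forces $Y_{k-i}\in Z_i$ for $0\le i<t_0$. By \eqref{sparse}, each step lands in $\Omega$ with conditional probability at most $1-\delta$. So from every starting state,
\begin{equation}\label{shield}
\pp(Y_k\in Z_0)\le(1-\delta)^{t_0}\le\ell^{-3}\qquad(k\ge t_0).
\end{equation}

Let $F\subseteq\Omega$ be the set of exits assigned so far, and let $s:=|F|+z$. Then $s\le Cn\ell^{-1/3}$.

\subsection*{The rate of entropy production}
List the exits outside $F\cup Z_0$ as $y_1,\ldots,y_{n-s}$, starting with all the points of $U$. For a function $\psi$ with values $\psi_{(1)}\ge\cdots\ge\psi_{(n)}$, define
\[
\hat\psi(y_r):=\psi_{(r+s)},\qquad\hat\psi:=\psi_{(n)}\ \text{ on }F\cup Z_0.
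\]
Write $\osc\psi$ for $\max\psi-\min\psi$.

\begin{lmm}\label{potential}
One can compute a function $\psi$ and a number $H'$, with $\osc\psi\le C$ and $0\le H-H'\le C\ell^{-1/3}$, such that $h+P\hat\psi\ge\psi+H'$.
\end{lmm}
\begin{proof}
The map $\mf\psi:=h+P\hat\psi$ is monotone and commutes with the addition of constants. If $q=\psi_{(|U|+s)}$, then $\hat\psi\ge q$ on $U$ and $\hat\psi\le q$ on $V$. Each row of $P$ gives mass at least $\delta$ to both sets, so
\[
(1-\delta)\min\psi+\delta q\le P\hat\psi\le(1-\delta)\max\psi+\delta q.
\]
Thus $\osc\mf\psi\le\log(1/\delta)+(1-\delta)\osc\psi$. The iterates $\psi_j:=\mf^j0$ therefore have oscillation at most $C_0:=\delta^{-1}\log(1/\delta)$.

Put $\eta:=s/n$. Since $P$ preserves means, the mean of $\mf\psi$ is at least $H+\bar\psi-\eta\osc\psi$. So $\bar\psi_j\ge j(H-C_0\eta)$. Let $H':=H-2C_0\eta$ and $J:=\lceil1/\eta\rceil$. Then $\psi_J-JH'\ge0=\psi_0$. Define
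\[
\psi:=\max_{0\le j<J}(\psi_j-jH').
\]
Its oscillation is at most $C_0$, and by monotonicity
\[
\mf\psi\ge H'+\max_{1\le j\le J}(\psi_j-jH')\ge H'+\psi.\qedhere
\]
\end{proof}

Fix this $\psi$. We will assign $f(y_1),f(y_2),\ldots$ in order. Call an entry $v$ \emph{admissible} for $y_r$ if it is still unused and $\psi(v)\ge\hat\psi(y_r)$. At least $r+s$ entries satisfy the inequality, and $|F|+r-1$ entries have been used. So there are always more than $z$ admissible entries.

If all our choices are admissible, then $\psi\circ f\ge\hat\psi$ everywhere. Writing $I_k:=-\sum_{i\le k}\log p_{X_{i-1}Y_i}$, Lemma \ref{potential} then shows that
\begin{equation}\label{submart}
I_k+\psi(X_k)-kH'\ \text{ is a submartingale with increments bounded by $C$.}
\end{equation}

\subsection*{The greedy choice}
Put $\theta:=\ell^6/z$ and $T:=\lceil\ell/\delta\rceil$. A path of weight at least $\theta$ has at most $T$ $P$-arcs. Rows and columns of $P$ sum to one and $f$ is injective, so the following hold at every stage of the construction.
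\begin{itemize}
\item The paths from a given entry to the exits that have at most $T$ $P$-arcs have total weight at most $T$. At most $T/\theta$ of them have weight at least $\theta$.
\item The paths from the entries to a given vertex that have at most $T$ $P$-arcs have total weight at most $T+1$.
\end{itemize}

A \emph{defect at the entry $x$} is one of the following:
\begin{enumerate}
\item a pair $(w,w')$ of distinct simple paths from $x$ to a common exit, with no other vertex in common, such that $\wt(w')\ge\wt(w)\ge\theta$;
\item a simple cycle $w$ through $x$ with $\wt(w)\ge\theta$.
\end{enumerate}
Its \emph{cost} is $\wt(w)$. Let $R(x)$ be the total cost of the defects at $x$ in the current graph.

\begin{lmm}\label{none}
Before $f(y_1)$ is assigned, there are no defects.
\end{lmm}
\begin{proof}
All assigned exits lie in $\Omega$. By \eqref{sparse}, one of the two paths in a defect of the first kind must then be a single arc. So a defect of either kind yields a path from an exit $y\in F$ to an entry $x'$ with $\dist(y,x')\le3$: take the first exit and the last entry of the longer path, or of the cycle.

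If $y$ was assigned in \eqref{arcs}, the only entry that can be reached from it is $\omega^*$ for some $\omega\ne y$, and $\dist(y,\omega^*)\ge5$. If $y\in Z_i$, every entry that can be reached is within distance $1$ of $Z_0\cup\cdots\cup Z_{i-1}$, hence at distance at least $6$ from $y$. Both cases are impossible.
\end{proof}

Consider the moment when $f(y_r)$ is to be chosen. Let $g_r(x)$ be the total weight of the paths from $x$ to $y_r$ that have at most $T$ $P$-arcs. For an unused entry $v$, let $\xi_v(x)$ be the increase in $R(x)$ caused by setting $f(y_r)=v$.

\begin{lmm}\label{increment}
For every $x$, $\sum_v\xi_v(x)\le5T^2g_r(x)/\theta$.
\end{lmm}
\begin{proof}
A new defect uses the arc $y_r\to v$ exactly once. For the first kind, the path that avoids this arc is an old path of weight at least $\theta$. It can be chosen in at most $T/\theta$ ways, and it determines the common exit $y$. The other path consists of an old path from $x$ to $y_r$, the new arc, and an old path from $v$ to $y$. Its weight is at least the cost of the defect. Summed over all such paths and all $v$, these weights come to at most $g_r(x)(T+1)$. Each unordered pair of paths gives at most two defects, so the first kind contributes at most $2T(T+1)g_r(x)/\theta$. In the same way, cycles contribute at most $(T+1)g_r(x)$.
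\end{proof}

\begin{lmm}\label{greedy}
Admissible values $f(y_1),\ldots,f(y_{n-s})$ can be chosen deterministically so that, at the end, $R(x)\le C\ell^{-2}$ for every $x$.
\end{lmm}
\begin{proof}
Put $\kappa:=5T^2/(\theta z)\le C\ell^{-4}$ and $\lambda:=1/(4\kappa T)$. By Lemma \ref{increment}, the average of $\xi_v(x)$ over admissible $v$ is at most $\kappa g_r(x)$. Since $\sum_xg_r(x)\le2T$, at least half of the admissible $v$ satisfy $\sum_x\xi_v(x)\le1/\lambda$. Call these \emph{safe}. The average of $\xi_v(x)$ over safe $v$ is at most $2\kappa g_r(x)$.

Start with $\pi_0(x)=1$. When $f(y_r)=v$ is chosen, set
\[
\pi_r(x):=\pi_{r-1}(x)\,\frac{1+\lambda\xi_v(x)}{1+2\lambda\kappa g_r(x)}.
\]
By averaging, some safe $v$ gives $\sum_x\pi_r(x)\le\sum_x\pi_{r-1}(x)$. Choose the first such $v$. At the end, $\pi_{n-s}(x)\le n$ for every $x$.

Arcs are never removed and the $y_r$ are distinct, so $\sum_rg_r(x)\le T$. Also $1+a\ge2^a$ for $0\le a\le1$. Together with Lemma \ref{none}, these facts give
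\[
2^{\lambda R(x)}\le n\,e^{2\lambda\kappa T}\le2n.
\]
Hence $R(x)\le C\kappa T\ell\le C\ell^{-2}$.
\end{proof}

Let $G$ be the graph at this point. Complete $f$ by matching $Z_0$ with the remaining entries in any way.

The running time is dominated by Lemma \ref{greedy}. There are at most $n$ rounds, $n$ candidates $v$ and $n$ entries $x$. For each of these, at most $(T/\theta)^2\le n^2$ pairs of paths of length $O(\ell)$ are examined. This is within $Cn^6$ operations.

\subsection*{The mixing time}
Call a path in $G$ \emph{dominant} if it is strictly heavier than every other path in $G$ with the same endpoints.

\begin{lmm}\label{dominant}
A path in $G$ of weight at least $\theta$ that is not dominant contains a cycle which is a defect, or the first member $w$ of a defect $(w,w')$.
\end{lmm}
\begin{proof}
Cycles have weight less than one. So paths with no arcs are dominant, and heaviest paths exist and are simple. Let $w$ be a subpath that is not dominant and has as few arcs as possible. Then $\wt(w)\ge\theta$, and all proper subpaths of $w$ are simple. If the endpoints of $w$ coincide, $w$ is a simple cycle, which is a defect at each of its entries.

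Otherwise $w$ is simple, and there is a heaviest path $w'\ne w$ with the same endpoints. Suppose that $w'$ passed through an interior vertex of $w$. The two parts of $w'$ would be heaviest paths, and the two parts of $w$ are dominant, so we would have $w'=w$. Thus the paths meet only at their ends. An exit has at most one outgoing arc and an entry has at most one incoming arc. So the paths start at an entry and end at an exit, and $(w,w')$ is a defect.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix any starting state. Let $\tau$ be the first $j$ for which the path from $X_{t_0}$ to $Y_{t_0+j}$ has weight less than $\theta/\delta$, and call that path $W$. Then $\theta\le\wt(W)<\theta/\delta$ and $\tau\le T$. Put $t:=\lceil\ell/H+\ell^{2/3}\log\ell\rceil$. Let $\mathcal A$ be the event that $\tau\le t$, that no exit of $W$ is in $Z_0$, and that $W$ is dominant in $G$. We bound the three ways in which $\mathcal A$ can fail.

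If $\tau>t$, then $I_{t_0+t}-I_{t_0}\le\log(\delta/\theta)\le\ell$. But $tH'-\ell\ge c\ell^{2/3}\log\ell$. By \eqref{submart} and Azuma's inequality, $\pp(\tau>t)\le e^{-c\ell^{1/3}}$.

By \eqref{shield}, $W$ has an exit in $Z_0$ with probability at most $T\ell^{-3}$.

If $W$ lies in $G$ and is not dominant, Lemma \ref{dominant} applies. For some $0\le i<T$, the chain starting from $X_{t_0+i}$ then follows the cycle or the first path of a defect at that entry. By Lemma \ref{greedy}, this has probability at most $CT\ell^{-2}$.

Altogether, $\pp(\mathcal A^c)\le C/\ell$. Given $X_{t_0}$, at most one dominant path ends at a given exit $y$. Therefore
\[
\pp(\mathcal A,\ \tau=j,\ Y_{t_0+j}=y)\le\theta/\delta
\]
for all $j$ and $y$. The event $\mathcal A\cap\{\tau=j\}$ is determined by time $t_0+j$, and $Q$ is doubly stochastic. So the measure $\nu(y):=\pp(\mathcal A,\,Y_{t_0+t}=y)$ satisfies
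\[
\max_y\nu(y)\le t\theta/\delta\le\ell^{B+8}/n.
\]
By \eqref{gap2} and the Cauchy--Schwarz inequality,
\[
\sum_y\bigl|\nu Q^{2r}(y)-\pp(\mathcal A)/n\bigr|\le\ell^{(B+8)/2}(1-c\ell^{-2/3})^r.
\]
This is at most $1/\ell$ when $r\ge C\ell^{2/3}\log\ell$. Hence $d_f(t_0+t+2r)\le C/\ell$, which proves the upper bound.

For the lower bounds, let $Y_0$ be uniform. Then every $X_k$ is uniform and $\ee I_k=kH$. Let $k\le\ell/H-\ell^{2/3}\log\ell$. In the Doob decomposition of \eqref{submart}, the increasing part has mean $k(H-H')\le C\ell^{2/3}$, and the martingale part has variance at most $C\ell$. So $\ee|I_k-kH|\le C\ell^{2/3}$. With $a:=\frac12H\ell^{2/3}\log\ell$, Markov's inequality gives
\[
\pp(I_k\le\ell-a)\ge1-C/\log\ell.
\]
This therefore holds for some fixed starting state. From that state, at most $ne^{-a}$ paths have $I_k\le\ell-a$. Their endpoints form a set of uniform measure at most $e^{-a}$, so $d_f(k)\ge1-C/\log\ell$.

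Finally, replace $f$ by an arbitrary bijection $g$. The conditional entropy of $Y_k$ given $Y_0$ is at most $\ee I_k=kH$. By Fano's inequality applied to a maximal coupling, a law within total variation distance $d$ of $u$ has entropy at least $(1-d)\ell-\log2$. Thus $(1-d_g(k))\ell-\log2\le kH$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{pf3}
In this section, constants depend only on $\mathsf A$ and $\mathcal M$. The walk $P$ satisfies our assumptions with $\delta=1/(|\mathcal M|+1)$.

A \emph{circuit} is a primitive nonzero integer vector in $\ker\mathsf A$ whose support is minimal. Let $v_1,\ldots,v_r$ be the circuits, up to sign. Fix an integer linear form $L$ and a prime $q>r$ such that $q\nmid L(v_i)$ for all $i$. An \emph{$i$-line} is a set $(x+\zz v_i)\cap S$ with $x\in S$. By convexity it is an arithmetic progression, and every $q$th point of it has $L\equiv i\pmod q$.

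The jump is defined as follows. Suppose that $L(x)\equiv i\pmod q$ with $1\le i\le r$. Number the points of the progression $(x+q\zz v_i)\cap S$ by $1,\ldots,N$. If $N\ge8$, take $m=\lfloor\sqrt{N/8}\rfloor$ in \eqref{marked}, and let $f$ exchange the points in positions $j_e$ and $j_{\sigma(e)}$, for each half-edge $e$. All other points of $S$ are fixed. The progressions involved are disjoint, so $f$ is an involution. Their endpoints are found by $D$ divisions, and $\sigma$ is given by a formula, so $f(x)$ takes a bounded number of operations.

\begin{lmm}\label{local}
For each integer vector $v\in\ker\mathsf A$ there is a constant $C_v$ such that, on every fiber,
\[
\sum_{x:\,x,\,x+v\in S}(b(x+v)-b(x))^2\le C_v\me(b).
\]
\end{lmm}
\begin{proof}
The negative and positive parts $v^-$ and $v^+$ lie in a common fiber. Fix a path of moves between them. If $x$ and $x+v$ are in $S$, then $x\ge v^-$. Translating the path by $x-v^-$ gives a path in $S$ from $x$ to $x+v$. Each of its edges, together with its position in the path, determines $x$. Apply the Cauchy--Schwarz inequality.
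\end{proof}

Let $b_i(x)$ be the average of $b$ over the $i$-line through $x$.

\begin{lmm}\label{line}
For each $i$, $\|b-b_i\|^2\le C(\me(b)+\me(b\circ f))$.
\end{lmm}
\begin{proof}
On an $i$-line with fewer than $8q$ points, the sum of $(b-b_i)^2$ is at most a constant times the sum of the squared increments of $b$ along $v_i$. On a longer line, apply Lemma \ref{wire}, with $K<4$, to the values of $b\circ f$ and $b$ at the points with $L\equiv i$. Every point of the line is within $q$ steps of one of these. So the sum of $(b-b_i)^2$ over the line is at most a constant times the sum of the squared increments of $b$ and $b\circ f$ along $v_i$ and $qv_i$. Sum over the lines and use Lemma \ref{local}.
\end{proof}

\begin{lmm}\label{global}
For every $b$, $\|b-\bar b\|^2\le C\bigl(\me(b)+\sum_i\|b-b_i\|^2\bigr)$.
\end{lmm}
\begin{proof}
Take $x,y\in S$. The vectors of $\ker\mathsf A$ whose coordinates agree in sign with those of $y-x$, or vanish, form a pointed cone. Its extreme rays are spanned by circuits \cite{rock}. By Carath\'eodory's theorem, $y-x$ is a nonnegative combination of linearly independent circuits $w_1,\ldots,w_s$ in this cone. Rounding the coefficients down,
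\[
y-x=k_1w_1+\cdots+k_sw_s+v,
\]
where the $k_j$ are nonnegative integers and $v$ is an integer vector in the cone. Fix one such expression for each pair, and call $(w_1,\ldots,w_s,v)$ the \emph{type} of the pair. The number of types is bounded in terms of $\mathsf A$.

For $0\le j\le s$, put $x_j:=x+\sum_{i\le j}k_iw_i$ and $x_j':=x+y-x_j$. Both points lie between $x$ and $y$ in each coordinate, so both are in $S$. Moreover,
\[
x_j-x_j'=\sum_{i\le j}k_iw_i-\sum_{i>j}k_iw_i-v.
\]
By linear independence, the type, the index $j$ and the pair $(x_j,x_j')$ determine all the $k_i$, and hence $(x,y)$. So, for a given type and index, each state occurs as $x_j$ for at most $|S|$ pairs.

The points $x_{j-1}$ and $x_j$ lie on a common $i$-line, where $w_j=\pm v_i$. Therefore
\[
(b(x_j)-b(x_{j-1}))^2\le2(b-b_i)^2(x_j)+2(b-b_i)^2(x_{j-1}).
\]
The last step, from $x_s$ to $y=x_s+v$, is covered by Lemma \ref{local}. Summing along the paths gives
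\[
2|S|\,\|b-\bar b\|^2=\sum_{x,y}(b(x)-b(y))^2\le C|S|\Bigl(\me(b)+\sum_i\|b-b_i\|^2\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Lemmas \ref{line} and \ref{global} verify the hypothesis of Lemma \ref{contract} with a constant $\Lambda$. So $\|Q^2\|_0\le1-c$, and $d_f(k)\le\frac12\sqrt{|S|}\,(1-c)^{\lfloor k/2\rfloor}$.
\end{proof}

\section{A second order speedup}\label{fibo}
Chatterjee and Diaconis proved that the Fibonacci walk on $\zz_n$ mixes in $O(\log^2n)$ steps, and asked for rates for nonlinear versions such as $X_{k+1}=X_k^3+X_{k-1}+\epsilon_{k+1}$. These have the optimal order for every modulus.

\begin{thm}\label{thm4}
Let $\phi\in\zz[x]$ have degree $d\ge2$, and let
\[
X_{k+1}=\phi(X_k)+X_{k-1}+\epsilon_{k+1}\pmod n,
\]
with the $\epsilon_i$ independent and uniform on $\{0,\pm1\}$. There is $c>0$, depending only on $\phi$, such that for all $n$, $k$ and $(X_0,X_1)$, the law of $(X_k,X_{k+1})$ is within total variation distance $ne^{-ck}$ of uniform on $\zz_n^2$.
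\end{thm}

The proof reduces to the mechanism behind Margulis's expanders, in the following form due to Burger \cite{burger}. If $G\le SL_2(\zz)$ is not amenable, then the pair $(G\ltimes\zz^2,\zz^2)$ has relative property (T). In particular, fix a finite generating set of $G\ltimes\zz^2$. There is $\eta_0>0$ such that, in any unitary representation with no nonzero $\zz^2$-invariant vector, every unit vector is moved at least $\eta_0$ by some generator. Polynomial automorphisms are used to build expanders in a related way in \cite{ck}.

\begin{proof}
Let $\Phi(x,y):=(y,x+\phi(y))$ and $\tau(x,y):=(x,y+1)$. The pair chain has operator $Qg=(Pg)\circ\Phi$, where $Pg=(g+g\circ\tau+g\circ\tau^{-1})/3$. For every $g$,
\[
\|g-Pg\|^2\le\|g-g\circ\tau\|^2\le9(\|g\|^2-\|Pg\|^2).
\]
Suppose that $g$ has mean zero and norm one, and that $\|Q^4g\|^2=1-\eta$. Applying this inequality to $g,Qg,Q^2g,Q^3g$ shows that $\tau$ moves each $g\circ\Phi^j$, $0\le j\le3$, by $O(\sqrt\eta)$. Hence $g\circ\Phi^2$ is moved by $O(\sqrt\eta)$ under the four maps $\Phi^i\tau\Phi^{-i}$, $-2\le i\le1$. With $\Delta\phi(x):=\phi(x+1)-\phi(x)$, these maps send $(x,y)$ to
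\[
(x-\Delta\phi(y),\,y+1),\quad(x+1,\,y),\quad(x,\,y+1),\quad(x+1,\,y+\Delta\phi(x)).
\]
So the group they generate contains the translations, and the horizontal and vertical shears by $\Delta\phi$. The commutator of a shear with a unit translation applies $\Delta$ once more, up to sign and shift. We reach the shears by $\Delta^{d-1}\phi$, a linear polynomial whose slope $a$ is $d!$ times the leading coefficient of $\phi$. Removing the constant term, we obtain $(x+ay,y)$ and $(x,y+ax)$ as words whose lengths depend only on $\phi$.

Since $|a|\ge2$, these two matrices generate a free group $G$ of rank two. No nonzero function of mean zero on $\zz_n^2$ is translation invariant. Burger's theorem therefore gives $\eta\ge c$, with $c$ independent of $n$. Thus $\|Q^4\|_0\le1-c'$, and the distance to uniform is at most $\frac n2(1-c')^{\lfloor k/4\rfloor}$.
\end{proof}

\section{Limitations and open problems}\label{open}
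The algorithm of Theorem \ref{thm2} is polynomial in the number of states, which is the usual weaker sense of ``explicit'' for expanders. Theorem \ref{thm3} gives a formula, but not the optimal constant. It would be good to have both at once.

We have kept $\delta$ fixed, and in Theorem \ref{thm3} the dimension is fixed as well. Card shuffles, spin systems and large sparse tables have $\delta\to0$. Is there an efficiently computable jump that mixes them in time $\log n/H$?

Finally, the conjecture of \cite{cd} that $X_{k+1}=X_k^3+\epsilon_{k+1}$ mixes in $O(\log p)$ steps modulo every prime $p\equiv2\pmod3$ is not settled here. The proof of Theorem \ref{thm4} needs the second coordinate in order to produce linear maps.

\end{document}
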